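\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbf M}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}

\title[Few prescribed values over any field]
{The minimum rank of matrices with few prescribed off-diagonal values over any field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a finite set of nonzero elements of an arbitrary field. We show that there are symmetric $n\times n$ matrices with zero diagonal, off-diagonal entries in $L$, and rank at most $n^{1/3+o(1)}$ if and only if $L$ satisfies a primitive quadratic relation. Without such a relation the rank is $\Omega(n^{1/2})$. We also determine the exponent of the minimum rank for every set of at most three elements in every field. This extends a theorem of Rakhmonov and Yip for three-element subsets of $\F_p$, at the cost of an $o(1)$ in the exponent. At the same cost it removes the primitive-root hypothesis from their theorem on integer lifts. The main tool is that subadditivity is asymptotically the only constraint on the degrees of products of Boolean functions with a unique common solution. This tool also gives the optimal exponent for the sets of integers associated with Steiner systems of any strength.
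\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and a finite nonempty set $L\subseteq K\setminus\{0\}$. An \emph{$L$-matrix} is a square matrix with zeros on the diagonal and elements of $L$ everywhere else. We write $N_K(r,L)$ for the largest order of an $L$-matrix of rank at most $r$. The polynomial method gives $N_K(r,L)=O(r^{|L|})$, and the problem is to find the true exponent.

Bukh~\cite[Theorem~3]{bukh} proved that $N_K(r,L)$ is superlinear exactly when $L$ has a \emph{primitive linear relation}, that is, integers $\gamma_\ell$ with $\sum\gamma_\ell=1$ and $\sum\gamma_\ell\ell=0$. In that case he obtained the lower bound $\Omega(r^{3/2})$, improved to $\Omega(r^{5/3})$ if $|L|\leq3$ and to $\Omega(r^2)$ if $L\subseteq\Z$ or $|L|=2$. Rakhmonov and Yip~\cite{RY} proved that $N_{\F_p}(r,L)=\Theta(r^3)$ for every three-element set $L\subseteq\F_p^\times$. When $2$ is a primitive root modulo $p$, they also found an integer lift $L'$ of $L$ with $N_\Q(r,L')=\Theta(r^3)$. Their matrices come from point sets in finite projective planes, which in characteristic zero cover only special triples.

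We find the exact condition for the exponent $3$ to be reached, for every field and every finite $L$. Let $K_0$ be the prime field of $K$, and let $R$ be the image of $\Z$ in $K$. The additive group $\Lambda$ generated by $L$ is a free $R$-module. Choose a basis and identify $\Lambda$ with $R^m\subseteq K_0^m$. A \emph{primitive relation of degree $j$} on $L$ is a family of integers $(\gamma_\ell)_{\ell\in L}$ with sum $1$ such that
\begin{equation}\label{eq:relation}
 \sum_{\ell\in L}\gamma_\ell f(\ell)=f(0)
 \qquad\text{for all $f\in K_0[X_1,\dots,X_m]$ of degree at most $j$.}
\end{equation}
For $j=1$ this is Bukh's notion. For $L\subseteq K_0$ it says that $\sum\gamma_\ell\ell^i=0$ for $1\leq i\leq j$. Let $d(L)$ be the least $j$ for which $L$ has no primitive relation of degree $j$. Then $1\leq d(L)\leq|L|$, since some product of $|L|$ affine functions vanishes on $L$ but not at $0$.

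\begin{thm}\label{thm:main}
Let $K$ be a field, let $L\subseteq K\setminus\{0\}$ be finite and nonempty, and put $k=\min\{d(L),3\}$. For every $\eps>0$ and every $n\geq1$ there is a symmetric $n\times n$ $L$-matrix $\M_n$ with
\[
 \rk_K(\M_n)=O_{L,\eps}\bigl(n^{1/k+\eps}\bigr).
\]
On the other hand, $N_K(r,L)=O_L(r^{d(L)})$. Consequently,
\[
 N_K(r,L)=r^{d(L)-o(1)}
\]
whenever $d(L)\leq3$, and in particular whenever $|L|\leq3$.
\end{thm}

Thus every finite $L$ satisfies either $N_K(r,L)=O(r^2)$ or $N_K(r,L)\geq r^{3-o(1)}$, and a system of linear equations in integers decides which. For three-element sets the criterion is explicit.

\begin{cor}\label{cor:three}
Let $L=\{a,b,c\}\subseteq K\setminus\{0\}$ have three elements. If $b/a,c/a\in K_0$ and the numbers
\begin{equation}\label{eq:lagrange}
 \frac{bc}{(a-b)(a-c)},\qquad\frac{ac}{(b-a)(b-c)},\qquad\frac{ab}{(c-a)(c-b)}
\end{equation}
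lie in $R$, then $N_K(r,L)=r^{3-o(1)}$. Otherwise $N_K(r,L)=r^{2-o(1)}$ if $L$ has a primitive linear relation, and $N_K(r,L)=\Theta(r)$ if it has none.
\end{cor}

For example, $N_\Q(r,\{1,3,4\})=r^{3-o(1)}$, since the numbers~\eqref{eq:lagrange} are then $2,-2,1$. Integer lifts now exist for all primes.

\begin{cor}\label{cor:lift}
For every prime $p$ and every three-element set $L\subseteq\F_p^\times$ there is a three-element set $L'\subseteq\Z$ with $L'\bmod p=L$ and $N_\Q(r,L')=r^{3-o(1)}$.
\end{cor}

The method also produces every larger integer exponent. The families in the next theorem are the intersection structures that F\"uredi~\cite{furedi} introduced for set systems. We need no assumption that they are representable.

\begin{thm}\label{thm:closed}
Let $k\geq1$, and let $\cF$ be a family of proper subsets of a finite set $V$. Suppose that $\cF$ is closed under intersection and that every subset of $V$ with fewer than $k$ elements lies in a member of $\cF$. Let $w:V\to K$ satisfy $\sum_{v\notin S}w(v)\in L$ for all $S\in\cF$. Then, for every $\eps>0$ and $n\geq1$, there is a symmetric $n\times n$ $L$-matrix of rank $O_{\cF,\eps}(n^{1/k+\eps})$.
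\end{thm}

Given a Steiner system $S(t,b,v)$ with $t<b<v$, let $\cF$ consist of the blocks and the sets of size less than $t$, and take $w=1$ and $k=t+1$. This gives the optimal exponent
\[
 N_\Q\bigl(r,\{v,v-1,\dots,v-t+1,v-b\}\bigr)=r^{t+1-o(1)}.
\]
Such systems exist for every $t$ by Keevash's theorem~\cite{keevash}. The large Witt design $S(5,8,24)$ gives $N_\Q(r,\{16,20,21,22,23,24\})=r^{6-o(1)}$. Set systems cannot achieve this: Shimizu and Tokushige~\cite{ST} proved that a family of $24$-subsets of an $r$-set with intersection sizes in $\{0,1,2,3,4,8\}$ has $O(r^{169/29})$ members.

Our results have two limitations. We do not know whether the $o(1)$ can be removed, so the bounds of~\cite{RY} are sharper for the sets treated there. We also do not prove that $N_K(r,L)=r^{d(L)-o(1)}$ for every $L$ with $d(L)\geq4$; see Remark~\ref{rem:open}.

\subsection*{Outline of the proof}
We look for a polynomial on $\{0,1\}^D$ that vanishes at the all-ones point and takes values in $L$ elsewhere. If its degree is $s$, it yields $L$-matrices of rank $O(n^{s/D})$. Section~\ref{sec:cube} reduces the task further. It is enough to find such a polynomial in which no $k-1$ monomials together involve all the variables, because $s/D$ can then be brought arbitrarily close to $1/k$. This reduction rests on a theorem about Boolean functions, proved in Section~\ref{sec:attain}. Theorem~\ref{thm:closed} follows in Section~\ref{sec:closed}.

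Section~\ref{sec:design} converts a primitive relation of degree two into a design with signed multiplicities. Section~\ref{sec:main} uses that design to build a polynomial in which no two monomials involve all the variables. The bound $O(r^{d(L)})$ is proved in Appendix~\ref{sec:lower}.

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$. The all-ones point of a cube $\{0,1\}^E$ is $\one$, and $x\wedge x'$ is the coordinatewise product. For $J\subseteq E$ we put $x_J=\prod_{i\in J}x_i$. For a map $X$ into $\{0,1\}^E$ we put $X_J=\prod_{i\in J}X_i$. A function is \emph{Boolean} if its values lie in $\{0,1\}$. Subscripts on $O$ list the parameters on which the constant may depend.

\section{From polynomials to matrices}\label{sec:cube}

Let $E$ be a finite nonempty set. A function $\phi$ from $\{0,1\}^E$ to an abelian group has a unique expansion $\phi=\sum_{J\subseteq E}c_Jx_J$. The sets $J$ with $c_J\neq0$ are the \emph{monomials} of $\phi$, and $\deg\phi$ is the largest size of a monomial. We call $\phi:\{0,1\}^E\to K$ an \emph{$L$-polynomial} if $\phi(\one)=0$ and $\phi(x)\in L$ for all $x\neq\one$.

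The first lemma is a form of the incidence construction used in~\cite{bukh,RY}.

\begin{lemma}\label{lem:matrix}
If there is an $L$-polynomial of degree $s$ in $D$ variables, then for every $n\geq1$ there is a symmetric $n\times n$ $L$-matrix of rank at most $4^Dn^{s/D}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:matrix}]
Let $\phi$ be the polynomial and put $q=\lceil n^{1/D}\rceil$. For $u,v\in[q]^D$ let $\M_{u,v}=\phi(x)$, where $x_i=1$ exactly when $u_i=v_i$. Then $\M$ is a symmetric $L$-matrix. A monomial $J$ contributes a multiple of the matrix that records whether $u|_J=v|_J$, and this matrix has rank at most $q^{|J|}$. Hence $\rk\M\leq2^Dq^s\leq4^Dn^{s/D}$. Now take a principal submatrix of order $n$.
\end{proof}

A \emph{weight} on $E$ is a real function $\delta$ on the subsets of $E$ such that $\delta(\varnothing)=0$, $\delta(J)>0$ for $J\neq\varnothing$, and
\[
 \delta(I\cup J)\leq\delta(I)+\delta(J)\qquad(I,J\subseteq E).
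\]
Let $\deg_\delta\phi$ be the largest weight of a monomial of $\phi$, with $\deg_\delta0=0$. Then $\deg_\delta(\phi\psi)\leq\deg_\delta\phi+\deg_\delta\psi$. A product of cubes is the cube on the disjoint union of the index sets. We give it the sum of the weights of the factors, and denote that weight by the same letter.

For example, let $\mathcal I$ be a family of subsets of $E$. Let $\delta_{\mathcal I,k}(J)$ be the least number of members of $\mathcal I$ whose union contains $J$, or $k$ if fewer than $k$ members do not suffice. Then $\delta_{\mathcal I,k}$ is a weight.

Call a map $X:\{0,1\}^D\to\{0,1\}^E$, with $D\geq1$, \emph{pointed} if $X^{-1}(\one)=\{\one\}$. Call a weight $\delta$ \emph{attainable} if for every $\eps>0$ there is a pointed map whose integer-valued functions $X_J$ satisfy
\begin{equation}\label{eq:attain}
 \deg X_J\leq\Bigl(\frac{\delta(J)}{\delta(E)}+\eps\Bigr)D\qquad(J\subseteq E).
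\end{equation}
For a pointed map, $\deg X_E=D$ and the function $J\mapsto\deg X_J$ is subadditive. The next theorem says that nothing else limits how small these degrees can be.

\begin{thm}\label{thm:attain}
Every weight is attainable.
\end{thm}

We prove this in Section~\ref{sec:attain}. It is applied only through the following consequence.

\begin{prop}\label{prop:round}
Let $\phi$ be an $L$-polynomial on $\{0,1\}^E$ such that $E$ is not a union of fewer than $k$ monomials of $\phi$. Then, for every $\eps>0$ and $n\geq1$, there is a symmetric $n\times n$ $L$-matrix of rank $O_{E,k,\eps}(n^{1/k+\eps})$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Let $\mathcal I$ be the family of monomials of $\phi$, and apply Theorem~\ref{thm:attain} to $\delta=\delta_{\mathcal I,k}$. Here $\delta(E)=k$, and $\delta(J)\leq1$ for $J\in\mathcal I$. If $X$ satisfies~\eqref{eq:attain}, then $\phi\circ X=\sum_Jc_JX_J$ is an $L$-polynomial in $D$ variables of degree at most $(1/k+\eps)D$. Lemma~\ref{lem:matrix} completes the proof.
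\end{proof}

\section{Attaining a weight}\label{sec:attain}

Replacing every variable of a pointed map by a product of $t$ new variables multiplies $D$ by $t$ and preserves~\eqref{eq:attain}. We may therefore replace $D$ by any multiple of it.

\subsection{Two disjoint quadratics}
Define
\begin{equation}\label{eq:gadget}
\begin{aligned}
 P(a,b,c)&=ab+ac+bc-a-b-c+1,\\
 P'(a,c,e)&=ce-ac-ae+a.
\end{aligned}
\end{equation}
The polynomial $P$ is the complement of the not-all-equal function used by Nisan and Szegedy~\cite{NS}.

\begin{lemma}\label{lem:gadget}
For $a,b,c,e\in\{0,1\}$, the values of $P$ and $P'$ lie in $\{0,1\}$ and are not both $1$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
We have $P=abc+(1-a)(1-b)(1-c)$ and $P'=(1-a)ce+a(1-c)(1-e)$. So $P$ is the indicator of $a=b=c$, and $P'$ is the indicator of $c=e\neq a$.
\end{proof}

\subsection{Making monomials disjoint}
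Say that $\delta$ has \emph{margin} $\theta>0$ if
\[
 \delta(I\cup J)\leq\delta(I)+\delta(J)-\theta
 \qquad\text{for all nonempty $I,J\subseteq E$.}
\]
Taking $I=J$ shows that $\delta(J)\geq\theta$ for $J\neq\varnothing$.

We work on products of copies of $\{0,1\}^E$. The copies are called \emph{layers}, and $x^{(i)}$ denotes the point in layer $i$. For a set $A$ of layers put $x_J^A=\prod_{i\in A}x_J^{(i)}$. This monomial has weight $|A|\delta(J)$.

\begin{lemma}\label{lem:gates}
Suppose that $|E|\geq2$ and that $\delta$ has margin $\theta>0$. Then there are $T_0\geq1$ and Boolean functions $G_J$ on $T_0$ layers, one for each nonempty $J\subseteq E$, such that $G_IG_J=0$ for $I\neq J$ and
\[
 \deg_\delta\bigl(G_J-x_J^{[T_0]}\bigr)<T_0\delta(J).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:gates}]
We first separate one pair $I\neq J$. By Dirichlet's approximation theorem there are integers $\alpha,\beta\geq2$ with $|\alpha\delta(I)-\beta\delta(J)|<\theta$. Put $\rho=\alpha\delta(I)+\beta\delta(J)-\theta$. Then
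\[
 \max\{\alpha\delta(I),\beta\delta(J)\}\leq\rho<\min\{2\alpha\delta(I),2\beta\delta(J)\}.
\]
Take a set $\Gamma$ of $2\max\{\alpha,\beta\}$ layers. Inside it choose disjoint sets $A,B$ of size $\alpha$ and disjoint sets $A',B'$ of size $\beta$, so that $A\cap A'$, $B\cap A'$ and $A\cap B'$ are nonempty. Put
\[
 a=x_I^A,\qquad b=x_I^B,\qquad c=x_J^{A'},\qquad e=x_J^{B'}.
\]
In each of $ac$, $bc$ and $ae$ the two factors share a layer. By the margin, these three monomials have weight at most $\rho$. So do $a$, $b$ and $c$. Hence~\eqref{eq:gadget} gives
\[
 \deg_\delta(P-ab)<2\alpha\delta(I),\qquad \deg_\delta(P'-ce)<2\beta\delta(J).
\]
Set
\[
 G_I^\Gamma=P(a,b,c)\,x_I^{\Gamma\setminus(A\cup B)},\qquad
 G_J^\Gamma=P'(a,c,e)\,x_J^{\Gamma\setminus(A'\cup B')},
\]
and set $G_H^\Gamma=x_H^\Gamma$ for all other nonempty $H\subseteq E$. These functions are Boolean, and $G_I^\Gamma G_J^\Gamma=0$ by Lemma~\ref{lem:gadget}. Moreover, $\deg_\delta(G_H^\Gamma-x_H^\Gamma)<|\Gamma|\delta(H)$ for every nonempty $H$.

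Now use a new set $\Gamma$ of layers for each unordered pair $\{I,J\}$, and put $G_H=\prod_\Gamma G_H^\Gamma$. These products are pairwise disjoint, and expanding them gives the required degree bound.
\end{proof}

\subsection{Avoiding the all-ones point}
The map $x^{(1)}\wedge\dots\wedge x^{(T)}$ has the products $x_I^{[T]}$. The next lemma matches all of these except $x_E^{[T]}$, up to terms of lower weight, by a map that never takes the value $\one$.

\begin{lemma}\label{lem:avoid}
Suppose that $|E|\geq2$, that $\delta$ has margin $\theta>0$, and that Theorem~\ref{thm:attain} holds for all sets smaller than $E$. Then there are $T\geq1$ and a map $Y:(\{0,1\}^E)^T\to\{0,1\}^E\setminus\{\one\}$ such that
\[
 \deg_\delta\bigl(Y_I-x_I^{[T]}\bigr)<T\delta(I)\qquad(\varnothing\neq I\subsetneq E).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
Take $T_0$ and the functions $G_J$ from Lemma~\ref{lem:gates}. Fix a nonempty $J\subsetneq E$. Assign $0$ to $\varnothing$, assign $\delta(J)$ to $J$, and assign $\delta(I)-\theta/2$ to each nonempty $I\subsetneq J$. By the margin, this is a weight on $J$. The hypothesis therefore gives a pointed map $\Pi^J:\{0,1\}^{T_1}\to\{0,1\}^J$ with
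\begin{equation}\label{eq:piece}
 \delta(J)\deg\Pi^J_I\leq T_1\bigl(\delta(I)-\theta/4\bigr)\qquad(\varnothing\neq I\subsetneq J).
\end{equation}
Passing to a common multiple, we may assume that $T_1$ is the same for all $J$ and that $T_1\theta/4>T_0\max_J\delta(J)$.

Let $T=T_0+T_1$, and let $B$ be the set of the last $T_1$ layers. Evaluate each $G_J$ on the first $T_0$ layers, and evaluate $\Pi^J$ at the point $(x_J^{(i)})_{i\in B}$. At most one $G_J$ equals $1$. If this happens for some $J\neq E$, let $Y$ be $\Pi^J$ extended by zeros outside $J$. Otherwise let $Y$ be the zero vector. Then $Y\neq\one$ everywhere, and for nonempty $I\subsetneq E$ we have
\[
 Y_I=\sum_{I\subseteq J\subsetneq E}G_J\Pi_I^J.
\]
Since $\Pi^I$ is pointed, the term with $J=I$ is $G_Ix_I^B$. It differs from $x_I^{[T]}$ by monomials of weight less than $T\delta(I)$. By~\eqref{eq:piece}, every other term satisfies
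\[
 \deg_\delta(G_J\Pi^J_I)\leq T_0\delta(J)+T_1\bigl(\delta(I)-\theta/4\bigr)<T\delta(I).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:attain}]
We use induction on $|E|$. The case $|E|=1$ is trivial, so let $|E|\geq2$. Let $\delta_0$ be a weight, scaled so that $\delta_0(E)=1$. For $0\leq\theta\leq1$ define
\[
 \delta_\theta(J)=(1-\theta)\delta_0(J)+\theta\qquad(J\neq\varnothing),
 \qquad\delta_\theta(\varnothing)=0.
\]
This is a weight with $\delta_\theta(E)=1$, and it has margin $\theta$ if $\theta>0$. The map $y\mapsto(y,\dots,y)$ with $D=1$ shows that $\delta_1$ is attainable. The set of $\theta$ for which $\delta_\theta$ is attainable is closed, so it has a least element $\theta$. Suppose that $\theta>0$, and write $\delta=\delta_\theta$.

Take $T$ and $Y$ from Lemma~\ref{lem:avoid}. Choose a rational $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
 \deg_\delta\bigl(Y_I-x_I^{[T]}\bigr)\leq T\delta(I)-\kappa\qquad(\varnothing\neq I\subsetneq E).
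\end{equation}
Note that $T$ and $\kappa$ are fixed before $\eps$ is chosen.

Given $\eps>0$, take a pointed map $X$ satisfying~\eqref{eq:attain}, with $\kappa D$ an integer. We define a map $X'$ in $D'=(T+\kappa)D$ variables, grouped as $y^{(1)},\dots,y^{(T)}\in\{0,1\}^D$ and $h\in\{0,1\}^{\kappa D}$. Put $x^{(i)}=X(y^{(i)})$ and
\[
 X'=\begin{cases}
 x^{(1)}\wedge\dots\wedge x^{(T)}&\text{if }h=\one,\\
 Y(x^{(1)},\dots,x^{(T)})&\text{if }h\neq\one.
 \end{cases}
\]
This map is pointed, and
\[
 X'_I=x_I^{[T]}+(1-h_1\cdots h_{\kappa D})\bigl(Y_I-x_I^{[T]}\bigr).
\]
A monomial of weight $\omega$ on the $T$ layers has degree at most $(\omega+T\eps)D$ in the variables $y^{(i)}$. Hence~\eqref{eq:kappa} gives
\[
 \deg X'_I\leq\bigl(T\delta(I)+T\eps\bigr)D
 \leq\Bigl(\frac{T}{T+\kappa}\,\delta(I)+\eps\Bigr)D'
 \qquad(\varnothing\neq I\subsetneq E).
\]
For $I=\varnothing$ and $I=E$, the bound~\eqref{eq:attain} holds for every map. If $\theta'<\theta$ is close enough to $\theta$, then $\delta_{\theta'}(I)\geq T\delta(I)/(T+\kappa)$ for all $I$. So $\delta_{\theta'}$ is attainable, contrary to the choice of $\theta$. Therefore $\theta=0$.
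\end{proof}

\section{Proof of Theorem~\ref{thm:closed}}\label{sec:closed}

Let $\cF$, $V$ and $k$ be as in the theorem. We use the cube $\{0,1\}^{\cF}$. For $v\in V$ and $y\in\{0,1\}^\cF$ put
\begin{equation}\label{eq:closed}
 I_v=\{S\in\cF:v\notin S\},\qquad S(y)=\{v\in V:y_{I_v}=1\}.
\end{equation}

\begin{lemma}\label{lem:closed}
We have $S(\one)=V$, and $S(y)\in\cF$ for $y\neq\one$. The family $\cF$ is not a union of fewer than $k$ of the sets $I_v$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
The set $S(y)$ is the intersection of all $S\in\cF$ with $y_S=0$. This proves the first two claims. If $j<k$ and $v_1,\dots,v_j\in V$, then some member of $\cF$ contains all the $v_i$, and this member lies in no $I_{v_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Lemma~\ref{lem:closed}, the function
\[
 \phi(y)=\sum_{v\in V}w(v)(1-y_{I_v})=\sum_{v\notin S(y)}w(v)
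\]
is an $L$-polynomial. Its nonempty monomials are among the sets $I_v$, so Proposition~\ref{prop:round} applies.
\end{proof}

\section{A signed design}\label{sec:design}

We first place an arbitrary integer measure of total mass $1$ on a cube.

\begin{lemma}\label{lem:measure}
Let $Z$ be a finite set, and let $(\beta_z)_{z\in Z}$ be integers with sum $1$. There are a set $E$ with $|E|\geq2$ and a map $\zeta:\{0,1\}^E\setminus\{\one\}\to Z$ with the following property. If $g$ is a function from $Z$ to an abelian group and
\[
 \phi(x)=g(\zeta(x))\quad(x\neq\one),\qquad\phi(\one)=\sum_{z\in Z}\beta_zg(z),
\]
then $E$ is not a monomial of $\phi$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
Call a point odd or even according to its number of zeros. Apart from $\one$, there are $2^{|E|-1}$ odd points and $2^{|E|-1}-1$ even points. Take $|E|$ large. Send $\beta_z$ odd points to $z$ if $\beta_z>0$, and $|\beta_z|$ even points to $z$ if $\beta_z<0$. Equally many odd and even points remain, and we send all of them to one element of $Z$. The coefficient of $x_E$ in $\phi$ is the sum of $\phi$ over the even points minus its sum over the odd points. This equals $\phi(\one)-\sum_z\beta_zg(z)=0$.
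\end{proof}

The next lemma produces a design with signed multiplicities, in the spirit of Graver and Jurkat~\cite{GJ} and Wilson~\cite{wilson}. Here the points carry signs as well.

\begin{lemma}\label{lem:design}
Suppose that $L$ has a primitive relation of degree two, and fix $\lambda\in L$. There are a finite set $V$, signs $\eta_v\in\{1,-1\}$ and elements $w_v\in L-\lambda$ with the following properties, where
\[
 \sigma(H)=\lambda+\sum_{v\in H}\eta_vw_v,\qquad
 \cH=\{H\subseteq V:\sigma(H)\in L\}.
\]
\begin{enumerate}
\item[1)] $\sigma(V)=0$.
\item[2)] There are integers $(\beta_H)_{H\in\cH}$ with sum $1$ such that $\sum_{H\ni u,v}\beta_H=1$ in $R$ for all $u,v\in V$, not necessarily distinct.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:design}]
Let $(\gamma_\ell)$ be the relation and put $L_1=L\setminus\{\lambda\}$. Define $\pi:\Z^{L_1}\to\Lambda$ by $\pi(\mathbf n)=\sum_\ell n_\ell(\ell-\lambda)$. It sends $(\gamma_\ell)_{\ell\in L_1}$ to $-\lambda$, so it is surjective. Let $\mathbf e_\ell$ be the standard basis vectors, and let $\mathbf u_1,\dots,\mathbf u_t$ generate $\ker\pi$.

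For each $\ell\in L_1$ take $M+\gamma_\ell$ points of sign $1$ and $M$ points of sign $-1$. We say that these points have \emph{type} $\ell$, and we give them $w_v=\ell-\lambda$. For $H\subseteq V$, let $\mathbf n(H)\in\Z^{L_1}$ count the points of each type in $H$ with their signs. Then $\sigma(H)=\lambda+\pi(\mathbf n(H))$, which gives~1). Choose $M$ so large that there are at least three points of each type and sign, and that all the vectors $\mathbf u_i$ and $\mathbf u_i+\mathbf e_\ell$ have the form $\mathbf n(H)$.

For $H\subseteq V$, let $\chi_H$ be the vector over $R$ that records which sets of size at most two are contained in $H$. It suffices to show that $\chi_V$ is in the $R$-span of $\{\chi_H:H\in\cH\}$. Indeed, in characteristic $p$ the coefficients can then be lifted to integers with sum exactly $1$. Let $\mathbb T=\Q/\Z$ if $R=\Z$, and let $\mathbb T=\F_p$ if $R=\F_p$. Homomorphisms to $\mathbb T$ separate the points of any finitely generated $R$-module. So we must show that if a function
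\[
 q(H)=q_0+\sum_{v\in H}a_v+\sum_{\{u,v\}\subseteq H,\ u\neq v}b_{uv}
\]
with coefficients in $\mathbb T$ vanishes on $\cH$, then $q(V)=0$.

\smallskip
\emph{Step 1: $q(H)$ depends only on $\mathbf n(H)$.}
The empty set and the positive singletons lie in $\cH$. Hence $q_0=0$, and $a_v=0$ for positive $v$. Call two points \emph{opposite} if they have the same type and different signs. If $u,u'$ are opposite and $H\in\cH$ contains neither, then $H\cup\{u,u'\}\in\cH$. Therefore
\[
 a_u+a_{u'}+b_{uu'}+\sum_{v\in H}(b_{uv}+b_{u'v})=0.
\]
Take $H$ to be the empty set, then a positive singleton, then an opposite pair. We obtain
\[
 a_u+a_{u'}+b_{uu'}=0,\qquad b_{uv}=-b_{u'v}\quad(v\neq u,u').
\]
By the second identity, $\eta_u\eta_vb_{uv}$ is unchanged when $u$ is replaced by another point of the same type, different from $v$. For a point of the same sign, this is seen by passing through an opposite point. The same holds with $u$ and $v$ exchanged. So $\eta_u\eta_vb_{uv}=B_{\ell\ell'}$, where $\ell,\ell'$ are the types of $u,v$ and $B$ is a symmetric matrix over $\mathbb T$. The first identity now gives $a_v=B_{\ell\ell}$ for negative $v$ of type $\ell$. Since $\binom{i-j}2=\binom i2+\binom j2-ij+j$, it follows that $q(H)=Q(\mathbf n(H))$, where
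\[
 Q(\mathbf n)=\sum_{\{\ell,\ell'\}\subseteq L_1,\ \ell\neq\ell'}n_\ell n_{\ell'}B_{\ell\ell'}
 +\sum_{\ell\in L_1}\binom{n_\ell}2B_{\ell\ell}.
\]

\smallskip
\emph{Step 2: $Q(\mathbf n)$ depends only on $\pi(\mathbf n)$.}
We have
\[
 Q(\mathbf n+\mathbf u)=Q(\mathbf n)+Q(\mathbf u)+\sum_{\ell,\ell'}n_\ell u_{\ell'}B_{\ell\ell'}.
\]
The vectors $\mathbf e_\ell$, $\mathbf u_i$ and $\mathbf u_i+\mathbf e_\ell$ come from members of $\cH$, so $Q$ vanishes at them. Hence for $\mathbf u=\mathbf u_i$ the last sum is zero at every $\mathbf n=\mathbf e_\ell$, and so at every $\mathbf n$. Thus $Q(\mathbf n+\mathbf u_i)=Q(\mathbf n)$ for all $\mathbf n$ and $i$.

\smallskip
\emph{Step 3: applying the relation.}
Define $\bar Q:\Lambda\to\mathbb T$ by $\bar Q(\lambda+\pi(\mathbf n))=Q(\mathbf n)$. This function vanishes on $L$, and all its third differences are zero. By Newton's interpolation formula on $\Lambda=R^m$, it is a combination, with coefficients in $\mathbb T$, of the $R$-valued functions $\prod_i\binom{X_i}{j_i}$ with $\sum j_i\leq2$. In characteristic $p$, only terms with all $j_i<p$ occur. Each of these functions is a polynomial over $K_0$ of degree at most two. So~\eqref{eq:relation} gives
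\[
 q(V)=\bar Q(0)=\sum_{\ell\in L}\gamma_\ell\bar Q(\ell)=0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

In the first two subsections we assume that $L$ has a primitive relation of degree two, and we use the notation of Lemma~\ref{lem:design}. All functions take values in $K$, and their expansions are taken over $K$.

\subsection{A first polynomial}
Apply Lemma~\ref{lem:measure} to $\cH$ and the integers $\beta_H$, obtaining $E_1$ and $\zeta_1$. For $v\in V$ define a Boolean function $g_v$ on $\{0,1\}^{E_1}$: put $g_v(\one)=1$, and for $z\neq\one$ put $g_v(z)=1$ exactly when $v\in\zeta_1(z)$. By part~2) of Lemma~\ref{lem:design}, the set $E_1$ is not a monomial of $g_ug_v$ for any $u,v\in V$. This includes $g_v^2=g_v$.

Apply Lemma~\ref{lem:measure} again to $V\cup\{*\}$, with mass $\eta_v$ at $v$ and $1-\sum_v\eta_v$ at $*$, obtaining $E_2$ and $\zeta_2$. Put $\alpha_v(\one)=\eta_v$, and for $x\neq\one$ let $\alpha_v(x)$ be the indicator of $\zeta_2(x)=v$. Then $\alpha_v$ is an integer combination of the $x_J$ with $J\subsetneq E_2$.

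For $z\in\{0,1\}^{E_1}$ and $x,x'\in\{0,1\}^{E_2}$ define
\[
 \Phi_0(z,x,x')=\lambda+\sum_{v\in V}w_v\,g_v(z)\,\alpha_v(x\wedge x').
\]
This is an $L$-polynomial. If $x\wedge x'\neq\one$, at most one summand is nonzero, and the value is $\lambda$ or some $\lambda+w_v$. If $x=x'=\one$, the value is $\sigma(\zeta_1(z))\in L$ for $z\neq\one$, and $\sigma(V)=0$ for $z=\one$.

Give $E_1$ weight $8$, and give its nonempty proper subsets weight $4$. In each of the two copies of $E_2$, give the whole set weight $4$ and its nonempty proper subsets weight $2$. Let $\delta$ be the sum of these three weights. Then
\begin{equation}\label{eq:saving}
 \deg_\delta(g_ug_v)\leq4\qquad(u,v\in V).
\end{equation}
Expand each $\alpha_v$ and split its integer coefficients into summands $\pm1$. This gives
\begin{equation}\label{eq:terms}
 \Phi_0=\sum_{\nu=1}^Nt_\nu+\psi,\qquad\deg_\delta\psi\leq4,
\end{equation}
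where each $t_\nu$ has the form $\pm w\,g_v\,x_Jx'_J$ with $w\in L-\lambda$ and $\varnothing\neq J\subsetneq E_2$. In particular, $\deg_\delta t_\nu\leq8$. By adding terms with $w=0$, we may assume that $N\geq3$.

\begin{lemma}\label{lem:pair}
For every $S\subseteq[N]$ with $|S|\leq2$ there is a function $f_S(z,x,x')$, all of whose values lie in $L$, such that
\[
 \deg_\delta\Bigl(f_S-\sum_{\nu\in S}t_\nu\Bigr)\leq6.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Since $w=0$ is allowed, it suffices to treat two terms
\[
 t=\eta\,w\,g_u\,x_Ix'_I,\qquad t'=\eta'w'g_v\,x_Jx'_J,\qquad\eta,\eta'\in\{1,-1\}.
\]
Define the Boolean functions $a=x_I$, $c=g_v$, and
\[
 b=\begin{cases}x'_I&\text{if }\eta=1,\\1-x'_I&\text{if }\eta=-1,\end{cases}
 \qquad
 e=\begin{cases}x_Jx'_J&\text{if }\eta'=1,\\1-x_Jx'_J&\text{if }\eta'=-1.\end{cases}
\]
Put
\[
 f_S=\lambda+w\,g_u\,P(a,b,c)+w'P'(a,c,e).
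\]
By Lemma~\ref{lem:gadget}, every value of $f_S$ is $\lambda$, $\lambda+w$ or $\lambda+w'$, and so lies in $L$.

The functions $a$ and $b$ have $\delta$-degree at most $2$. The functions $c$, $e$, $g_u$ and $g_uc$ have $\delta$-degree at most $4$, by~\eqref{eq:saving}. Hence
\[
 g_u(P-ab)=g_uc\,(a+b-1)+g_u(1-a-b)
 \qquad\text{and}\qquad
 P'-ce=a(1-c-e)
\]
have $\delta$-degree at most $6$. Finally, $wg_uab-t$ is $0$ or $wg_ua$, and $w'ce-t'$ is $0$ or $w'c$. These also have $\delta$-degree at most $6$.
\end{proof}

\subsection{No two monomials cover}
Let $\cF$ be the family of subsets of $[N]$ of size at most two. It satisfies the hypotheses of Lemma~\ref{lem:closed} with ground set $[N]$ and $k=3$. Define $I_\nu$ and $S(y)$ as in~\eqref{eq:closed}. Extend $\delta$ to the new variables $y\in\{0,1\}^\cF$ by adding the weight $\delta_{\mathcal I,3}$, where $\mathcal I=\{I_1,\dots,I_N\}$. Then $\delta(I_\nu)=1$, every subset of $\cF$ has weight at most $3$, and $\delta(\cF)=3$. The set of all variables now has weight $3+8+4+4=19$.

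Define
\[
 \Phi(y,z,x,x')=\begin{cases}
 \Phi_0(z,x,x')&\text{if }y=\one,\\
 f_{S(y)}(z,x,x')&\text{if }y\neq\one.
 \end{cases}
\]

\begin{prop}\label{prop:cubic}
The function $\Phi$ is an $L$-polynomial, and the set of its variables is not a union of fewer than three of its monomials.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:cubic}]
The first claim holds because $\Phi_0$ is an $L$-polynomial and each $f_S$ takes all its values in $L$. Write
\[
 \Phi=\sum_{\nu=1}^Ny_{I_\nu}t_\nu+\Psi.
\]
The sum has $\delta$-degree at most $1+8=9$. For each fixed $y$, the function $\Psi(y,\cdot)$ has $\delta$-degree at most $6$, by~\eqref{eq:terms} and Lemma~\ref{lem:pair}. So in each monomial of $\Psi$, the variables $z,x,x'$ contribute weight at most $6$ and the variables $y$ contribute at most $3$. Thus $\deg_\delta\Phi\leq9$. By subadditivity, a union of at most two monomials of $\Phi$ has weight at most $18<19$.
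\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound $N_K(r,L)=O_L(r^{d(L)})$ is Proposition~\ref{prop:lower}. We construct the matrices in three cases.

If $k=1$, take a matrix whose off-diagonal entries all equal one element of $L$.

If $k=2$, then $L$ has a primitive linear relation $(\gamma_\ell)$. Apply Lemma~\ref{lem:measure} with $Z=L$, $\beta=\gamma$ and $g(\ell)=\ell$. The resulting $\phi$ is an $L$-polynomial, and $E$ is not one of its monomials. So Proposition~\ref{prop:round} applies with $k=2$.

If $k=3$, then $L$ has a primitive relation of degree two, and we combine Propositions~\ref{prop:cubic} and~\ref{prop:round}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
By Theorem~\ref{thm:main}, it remains to decide when $L$ has a primitive relation of degree two. Suppose first that two elements of $L$ are linearly independent over $K_0$. Then some affine function vanishes at both and equals $1$ at $0$. Multiply it by an affine function that vanishes at the third element but not at $0$. The product shows that no relation of degree two exists.

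Otherwise, dividing by $a$, we may assume that $L\subseteq K_0$. By Lagrange interpolation, the numbers~\eqref{eq:lagrange} form the unique solution of~\eqref{eq:relation} over $K_0$ with $j=2$. So a relation exists exactly when they lie in $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lift}]
Choose integer representatives $a,b,c$ of the elements of $L$. The integer $\Delta=(a-b)(a-c)(b-c)$ is prime to $p$. After adding the same multiple of $p$ to $a$, $b$ and $c$, we may assume that $\Delta$ divides $a$. The last two numbers in~\eqref{eq:lagrange} are then integers. So is the first, since the three sum to $1$. Now apply Corollary~\ref{cor:three} to $L'=\{a,b,c\}$.
\end{proof}

\begin{remark}\label{rem:open}
It is natural to ask whether $N_K(r,L)=r^{d(L)-o(1)}$ for every finite $L$. By Proposition~\ref{prop:round}, it would suffice to find a single $L$-polynomial whose variables cannot be covered by $d(L)-1$ monomials. The step that we cannot generalize is the construction of $\Phi_0$. It uses the fact that, away from $\one$, at most one of the functions $\alpha_v$ is nonzero.
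\end{remark}

\appendix
\section{The lower bound on the rank}\label{sec:lower}

The following bound combines the polynomial method with an integrality argument. Closely related bounds, and the ideas used here, are due to Bukh~\cite[Theorems~8 and~9 and Lemma~10]{bukh}. We use the standard criterion~\cite[Corollary~4.1a]{schrijver} that a rational system $Ax=b$ has an integer solution if and only if $yb$ is an integer for every rational row vector $y$ for which $yA$ is integral.

\begin{prop}\label{prop:lower}
Let $d=d(L)$, and let $m$ be the rank of $\Lambda$ over $R$. Every $n\times n$ $L$-matrix $\M$ of rank $r$ satisfies $n\leq\binom{mr+d}{d}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\omega_1,\dots,\omega_m$ be the chosen basis of $\Lambda$. It is linearly independent over $K_0$. Write $\M=\sum_i\omega_i\M_i$, where the matrices $\M_i$ have entries in $R$. Let
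\[
 \mathcal V=\Bigl\{\xi\in\overline{K_0}^{\,m}:\rk\sum_i\xi_i\M_i\leq r\Bigr\}.
\]
This is the zero set of a family of minors. These minors are polynomials over $K_0$, and they vanish at $\omega=(\omega_1,\dots,\omega_m)$.

The linear span of $\mathcal V$ is Galois-invariant and $K_0$ is perfect, so the span is defined over $K_0$. If it were a proper subspace, a nonzero linear form over $K_0$ would vanish on $\mathcal V$. By the Nullstellensatz, a power of this form would lie in the ideal generated by the minors. The form would then vanish at $\omega$, which is impossible. So $\mathcal V$ contains a basis. Hence every $\M_i$ is a linear combination of the same $m$ matrices of rank at most $r$, and the columns of all the $\M_i$ together span a space $U$ of dimension at most $mr$.

There is no primitive relation of degree $d$. In characteristic $p$, linear algebra therefore gives a polynomial $f\in K_0[X_1,\dots,X_m]$ of degree at most $d$ that vanishes on $L$ but not at $0$. In characteristic zero, the criterion above gives $f$ of degree at most $d$ with $f(L)\subseteq\Z$ and $f(0)\notin\Z$.

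Apply $f$ entrywise to $(\M_1,\dots,\M_m)$. In characteristic $p$ the result is $f(0)\mathbf I$. In characteristic zero it is $f(0)\mathbf I$ plus an integer matrix, and every rational eigenvalue of an integer matrix is an integer. In both cases the result has rank $n$. Its columns lie in the span of the coordinatewise products of at most $d$ vectors from a fixed basis of $U$. That span has dimension at most $\binom{mr+d}d$.
\end{proof}

\end{document}
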